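\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\mathbf d}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\WBCut}{\textsf{\textup{WeightedBalCutPrune}}}
\newcommand{\Route}{\texttt{\textup{Route}}}
\newcommand{\Certify}{\texttt{\textup{CutOrCertify}}}
\newcommand{\Contract}{\texttt{\textup{RoundAndContract}}}

\title{Deterministic Weighted Expander Decomposition\\from First Principles}
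\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Li and Saranurak on deterministic expander decomposition with edge weights and vertex demands. The algorithm repeatedly rounds the weights, decomposes the resulting multigraph, and contracts the parts. Its only graph subroutines are shortest paths, region growing and blocking flows. The proof also improves the approximation factor from $(\log m)^{O(r^4)}$ to $(\log m)^{O(r^2)}$, with a running time that is logarithmic in the largest weight.
\end{abstract}

\section{Introduction}

An \emph{expander decomposition} splits a graph into well-connected parts while cutting few edges. The notion goes back to \cite{GR99,KVV04}, and fast randomized algorithms were developed in \cite{ST04,NS17,SW19}, among others. The first deterministic almost-linear time algorithm, for unweighted graphs, is due to Chuzhoy et al.~\cite{CGL20}. Chuzhoy \cite{Chu23} later improved its quality.

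Li and Saranurak \cite{LS21} extended the deterministic result to weighted graphs with arbitrary vertex demands. Their proof recurses on Madry's $j$-trees \cite{Mad10}, which are built from low-stretch spanning trees. It thins each core with the spectral sparsifier of \cite{CGL20}, which is built from the unweighted decomposition. A case analysis on $j$-trees then yields most-balanced sparse cuts, and an iteration from \cite{NS17} turns these into expanders. A later route to weighted decompositions \cite[Appendix~A]{PY25} combines the weighted-to-unweighted reduction of \cite{BCK24} with a cut-matching game and exact maximum flow. It thus needs the unweighted theorem and also a deterministic almost-linear time flow algorithm.

In this note, we prove the theorem of \cite{LS21} with none of this machinery. Weights and demands are handled by one loop, whose analysis takes about a page (Section~\ref{sec:weights}). The unweighted statement called by the loop is proved in full as well (Section~\ref{sec:multi}), so no earlier expander decomposition is assumed.

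Several ingredients are borrowed. Contracting boundary-linked clusters is the idea of the expander hierarchy of Goranci, R\"acke, Saranurak and Tan \cite{GRST21}. Its weighted versions \cite{Li21,BCK24} are the closest earlier work to our loop; in particular, \cite{BCK24} also reduces each level to an unweighted graph. Playing many small cut-matching games \cite{KRV09} inside one graph is the recursion of \cite{CGL20}, and the entropy bound for these games is from \cite{KKOV07}. Lengthening routed paths and then growing regions follows \cite{LR99,CKPS23}. Our flow lemma is the trimming step of \cite{SW19} with the growing sinks of \cite{CMPS25}, and its conclusion resembles the fair cuts of \cite{LNPS23}.

Two things make the combination short. First, we measure a partition against the demand \emph{outside its heaviest part}. This gives the loop a stopping rule that is already the desired conclusion, so no most-balanced cuts are needed. Second, a single region growing, run after all the games, decides which games count. This removes the fake edges, explicit expanders and expander pruning of \cite{CGL20}.

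\subsection{Preliminaries}

Graphs are undirected and loopless. For disjoint vertex sets $S,T$, we write $w(S,T)$ for the total weight of the edges between them, and $e(S,T)$ for their number in an unweighted multigraph. For a partition $\cP$ of the vertex set $V$, the quantities $w(\cP)$ and $e(\cP)$ refer to the edges between different parts. A function $\mu$ on $V$ is extended to sets by summing, and
\[
\rest_\mu(\cP)=\mu(V)-\max_{P\in\cP}\mu(P).
\]
We read $\log x$ as $\max\{2,\log_2x\}$. Arithmetic operations, including rounding, take unit time.

Apart from Dijkstra's algorithm, we use four textbook facts.

\begin{fact}[Grouping]\label{f:group}
Let $0<\theta\le1/3$. If no part of a partition has more than a $1-\theta$ fraction of the total mass, then the parts can be grouped into two sides with at least a $\theta$ fraction each. (Take a part with at least a $\theta$ fraction if there is one. Otherwise add parts until $\theta$ is reached.)
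\end{fact}

\begin{fact}[Region growing \cite{Awe85,LR99}]\label{f:ldd}
Given $h\ge1$ and a multigraph with positive integer edge lengths of total $\Lambda$, one can compute in $O(|V|+\Lambda)$ time a partition that cuts $O(\Lambda\log\Lambda/h)$ edges, such that any two vertices of a part are within distance $h$ in the graph. (Subdivide the edges and apply the unit-length version.)
\end{fact}

\begin{fact}[Blocking flows \cite{Din70}]\label{f:dinitz}
Consider an integral flow in a unit-capacity multigraph, with an integer excess at each vertex. In $h$ linear-time phases, one can augment from positive to negative excesses until no such augmenting path has at most $h$ edges.
\end{fact}

\begin{fact}[Pinsker's inequality \cite{CT06}]\label{f:pinsker}
Let $\Ent$ be entropy in nats. If distributions $\pi,\pi'$ have total variation distance $\Delta$, then $2\Ent(\frac{\pi+\pi'}2)-\Ent(\pi)-\Ent(\pi')\ge\Delta^2$. (The left side is the sum of the divergences of $\pi$ and $\pi'$ from their average.)
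\end{fact}

\section{Weighted \textsf{BalCutPrune} and Expander Decomposition}

The input is a graph $G=(V,E)$ with edge weights $w$ and vertex demands $\bd\ge0$. The next two definitions are those of \cite{LS21}.

\begin{definition}[Sparsity and expander decomposition]
For $P\subseteq V$, let $\Psi^\bd(G[P])$ be the minimum of $w(S,P\sm S)/\min\{\bd(S),\bd(P\sm S)\}$ over all $S\subseteq P$ with $0<\bd(S)<\bd(P)$, or $\infty$ if there is no such $S$. A partition $\cP$ is an \emph{$(\epsilon,\psi)$-expander decomposition} if $\Psi^\bd(G[P])\ge\psi$ for all $P\in\cP$ and $2w(\cP)\le\epsilon\bd(V)$.
\end{definition}

\begin{definition}[$\WBCut$]
Given $\psi$, the $\alpha$-approximate $\WBCut$ problem asks for a partition $(A,B)$ of $V$, with $B=\emptyset$ allowed, such that $w(A,B)\le\alpha\psi\min\{\bd(A),\bd(B)\}$ and one of the following holds:
\begin{enumerate}[noitemsep]
\item \textbf{(Cut)} $\bd(A),\bd(B)\ge\bd(V)/3$;
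\item \textbf{(Prune)} $\bd(A)\ge\bd(V)/2$ and $\Psi^\bd(G[A])\ge\psi$.
\end{enumerate}
\end{definition}

Our goal is the main theorem of \cite{LS21}, together with its corollary.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $m$ edges, weights in $[1,U]$, and demands in $\{0\}\cup[1,U]$ that are not all zero. For $0<\psi\le1$ and $r\ge1$, the $(\log m)^{O(r^4)}$-approximate $\WBCut$ problem can be solved deterministically in time $m\cdot(mU)^{O(1/r)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
For such a graph, connected or not, and $0<\epsilon\le1$, an $(\epsilon,\epsilon/(\log m)^{O(r^4)})$-expander decomposition can be computed deterministically in time $m\cdot(mU)^{O(1/r)}$.
\end{corollary}

Both are derived in Section~\ref{sec:completing} from the following statement.

\begin{theorem}\label{thm:strong}
Let $G$ be a connected graph with $m\ge1$ edges, weights in $[1,U]$, and arbitrary demands $\bd\ge0$. Given $\psi>0$ and $r\ge1$, one can deterministically compute a partition $\cP$ with
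\begin{equation}\label{eq:goal}
\Psi^\bd(G[P])\ge\psi\quad\text{for all }P\in\cP,
\qquad\text{and}\qquad
w(\cP)\le\alpha\psi\cdot\rest_\bd(\cP),
\end{equation}
where $\alpha=(\log m)^{O(r^2)}$, in time $m^{1+O(1/r)}(\log m)^{O(r)}\log U$.
\end{theorem}

\subsection{Removing the Weights}\label{sec:weights}

Rounding the weights to multiples of a unit $u$ gives a small multigraph only when $u$ is large, and a large unit hides the light edges. We therefore work from heavy edges to light ones, contracting what has been settled before passing to a smaller unit. The following property makes contraction safe.

\begin{definition}
For an integer $K\ge1$, a \emph{$K$-instance} is an unweighted multigraph with vertex masses $\mu(v)\ge\max\{1,\deg(v)/K\}$. A vertex set $P$ is \emph{$\Gamma$-linked} if, however $P$ is split in two, one side $T$ satisfies
\[
\mu(T)+e(T,V\sm P)\le\Gamma\cdot e(T,P\sm T).
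\]
\end{definition}

\begin{lemma}\label{lem:multi}
Let $\ell$ be a sufficiently large integer. There are positive integers $a=O(\ell^3)$ and $\Gamma_j=\ell^{O(j)}$ with the following property. Let $k\ge2$ and $j\ge0$ be integers with $k^j,K\le2^\ell$. Given a $K$-instance with $\mu(V)\le k^j$, one can deterministically compute a partition $\cP$ into $\Gamma_j$-linked sets with $e(\cP)\le a\cdot\rest_\mu(\cP)$, in time $\mu(V)\,(kK)^{O(1)}\ell^{O(j)}$.
\end{lemma}

We prove the lemma in Section~\ref{sec:multi}. To apply it, let $\ell$ be a large constant multiple of $\lceil\log m\rceil$, let $k=\lceil2m^{1/r}\rceil$ and $K=10ak$, and let $j$ be least with $k^j\ge5mK$. Then $j=O(r)$ and $k^j=O(m^3\ell^3)\le2^\ell$. Write $\Gamma=\Gamma_j$.

\begin{algorithm}[H]
$\Contract(G,\bd)$:

Let $\cP_0$ be the partition into singletons. For $i=0,1,\dots$:
\begin{enumerate}[itemsep=1pt]
\item Set $W_i=w(\cP_i)$ and $z_i=\rest_\bd(\cP_i)$. If $W_i\le2az_i$, return $\cP_i$.
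\item Set $u_i=W_i/(mK)$. Contract every part of $\cP_i$ to a vertex, and replace each remaining edge $e$ by $\lfloor w(e)/u_i\rfloor$ parallel edges. Give the part $P$ the mass
\[
\mu(P)=\frac{\min\{\bd(P),z_i\}}{u_i}+\sum_{e\in E\text{ leaving }P}\Bigl(1+\frac{w(e)}{u_iK}\Bigr).
\]
\item Partition this multigraph by Lemma~\ref{lem:multi}. Let $\cP_{i+1}$ be the resulting coarsening of $\cP_i$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof (Theorem~\ref{thm:strong})]
Let $\sigma=(1+\Gamma)^j=(\log m)^{O(r^2)}$. We show that, for any demands, every part $A$ returned by $\Contract$ satisfies
\begin{equation}\label{eq:expand}
\bal(S):=\min\{\bd(S),\bd(A\sm S)\}\le\sigma\cdot w(S,A\sm S)\qquad\text{for all }S\subseteq A.
\end{equation}
Running it on the demands $\sigma\psi\bd$ then gives \eqref{eq:goal} with $\alpha=2a\sigma$.

\medskip\noindent\emph{Progress.}
In Step~2 we have $W_i>0$, so by connectivity every part has an edge leaving it. Hence the multigraph is a $K$-instance. The first terms of the masses add up to at most $2z_i/u_i\le mK$ and the second terms to at most $4m$, so the total mass is at most $k^j$ and Lemma~\ref{lem:multi} applies.

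The mass outside the part of $\cP_{i+1}$ with the largest demand is at most $z_{i+1}/u_i+4m$. Rounding loses less than $u_i$ per edge. Therefore
\[
W_{i+1}\le u_i\bigl(m+a(z_{i+1}/u_i+4m)\bigr)\le az_{i+1}+W_i/(2k).
\]
If the loop does not stop at $i+1$, then $az_{i+1}<W_{i+1}/2$, and so $W_{i+1}\le W_i/k$. A nonzero $W_i$ lies in $[1,mU]$. Thus there are $O(\log(mU))$ iterations, each taking time $m^{1+O(1/r)}(\log m)^{O(r)}$.

\medskip\noindent\emph{Pushing a cut up one level.}
Fix a returned part $A$. Let $S_t\subseteq A$ be a union of parts of $\cP_t$, and put $x_t=w(S_t,A\sm S_t)$. One of $S_t$ and $A\sm S_t$ avoids the part of largest demand, so $\bal(S_t)\le z_t$.

Suppose the loop does not stop at $t$, and let $Q\in\cP_{t+1}$ be a part split by $S_t$. Multiply the inequality defining linkedness by $u_t$. The $1$'s in $\mu$ make up for the rounding of the edges leaving $Q$, so one side $T$ of the split satisfies
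\[
\min\{\bd(T),z_t\}+w(T,V\sm Q)\le\Gamma\cdot w(T,Q\sm T).
\]
The right sides add up to at most $\Gamma x_t$ over all such $Q$. Move each of these sets $T$ across the cut. The result $S_{t+1}$ is a union of parts of $\cP_{t+1}$. Every newly cut edge goes from some $T$ to the outside of its $Q$. Also, $\bal$ drops by at most the moved demand, and by at most $z_t$. Hence
\begin{equation}\label{eq:push}
x_{t+1}\le(1+\Gamma)x_t,\qquad \bal(S_t)\le\bal(S_{t+1})+\Gamma x_t .
\end{equation}

\noindent\emph{Only $j$ levels matter.}
Let $\emptyset\ne S\subsetneq A$ and $x=w(S,A\sm S)$. Let $i$ be the last index such that $S$ is a union of parts of $\cP_i$. Then $S$ splits a part of $\cP_{i+1}$. A linked set is connected in its multigraph, so $x\ge u_i$.

Starting from $S_i=S$, push the cut up $j$ levels, or until the returned partition is reached. If it is reached, the last set is $\emptyset$ or $A$, and its balance is $0$. Otherwise its balance is at most $z_{i+j}\le W_{i+j}\le W_i/k^j\le u_i\le x$. In both cases \eqref{eq:push} gives
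\[
\bal(S)\le x+\sum_{s=0}^{j-1}\Gamma(1+\Gamma)^sx=\sigma x.\qedhere
\]
\end{proof}

\subsection{Decomposing Multigraphs}\label{sec:multi}

We prove Lemma~\ref{lem:multi} by induction on $j$. For $j=0$ there is a single vertex and we take $\Gamma_0=1$. So fix $j\ge1$ and assume the lemma for $j-1$. We first find either a balanced cut or a constant fraction of the mass that expands in the graph. A flow turns the latter into a linked set, and repeated splitting finishes the proof.

\begin{lemma}\label{lem:certify}
Given a $K$-instance with integer masses $\nu$ and $N=\nu(V)\le2k^j$, one can compute either
\begin{enumerate}[noitemsep]
\item a partition $(A,B)$ with $\nu(A),\nu(B)\ge N/100$ and $e(A,B)=O(\ell^2N)$; or
\item integer masses $0\le\xi\le\nu$ with $\xi(V)\ge N/12$, such that every $S\subseteq V$ has
$\min\{\xi(S),\xi(V\sm S)\}\le\Gamma'\cdot e(S,V\sm S)$, where $\Gamma'=O(\ell a\Gamma_{j-1})$ is an integer.
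\end{enumerate}
The cost is $N(kK\ell)^{O(1)}$, plus calls to Lemma~\ref{lem:multi} for $j-1$ on $O(\ell^4)$-instances of total mass $O(\ell N)$.
\end{lemma}

The algorithm views mass as tokens and divides them into groups. It builds a sparse expander on each group and then joins every two groups. All these connections are realized by paths in $G$, and a path lengthens the edges it uses so that no edge is used too often.

\begin{algorithm}[H]
$\Certify(G,\nu)$:
\begin{enumerate}[itemsep=1pt]
\item Put $\nu(v)$ tokens at each vertex $v$. Let $n=\lceil N/(2k)\rceil$ and $p=\lfloor N/n\rfloor$. Form $p$ disjoint groups of $n$ tokens. Give every edge length $p$, and set $h=pK$ and $q=100a$.
\item For each group $i$, let $H_i$ be the edgeless multigraph on its tokens, and repeat:
\begin{enumerate}[noitemsep]
\item Apply Lemma~\ref{lem:multi} for $j-1$ to $H_i$, with unit masses and $q$ copies of each edge.
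\item If a part has at least $n/3$ tokens, call it $X_i$ and go to the next group.
\item Group the parts into sides $Y,Z$ of at least $n/3$ tokens each, and run $\Route(Y,Z,1)$. If it matches at least $n/5$ pairs, add the matching to $H_i$. Otherwise go to the next group, leaving $X_i$ undefined.
\end{enumerate}
\item Run $\Route(X_i,X_{i'},1/p)$ for all $i<i'$ such that both sets are defined.
\item Apply Fact~\ref{f:ldd} to the final lengths and $h$. If no part has more than $0.99N$ tokens, group the parts by Fact~\ref{f:group} and return the cut. Otherwise let $C$ be that part, and call a group \emph{good} if at most $n/10$ of its tokens lie outside $C$. Return $\xi$, where $\xi(v)$ counts the tokens at $v$ that belong to $X_i$ for a good group $i$.
\end{enumerate}

$\Route(Y,Z,\omega)$:

Start with the empty matching. While some unmatched tokens of $Y$ and $Z$ are within distance $h$, match a closest such pair along a shortest path. Give this path weight $\omega$, and change the length $\lambda$ of each of its edges to $\lceil(1+\omega)\lambda\rceil$.
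\end{algorithm}

The number of repetitions in Step~2 is bounded by the entropy argument of \cite{KKOV07}.

\begin{lemma}\label{lem:entropy}
Let $M_1,\dots,M_t$ be matchings on $n$ points. Suppose that each $M_i$ has at least $n/5$ edges, all crossing a bipartition that is crossed by at most $n/100$ edges of $M_1,\dots,M_{i-1}$, counted with multiplicity. Then $t\le25\ln n$.
\end{lemma}

\begin{proof}
Each point $v$ holds a distribution $\pi_v$ on the points, initially concentrated at $v$. Process the matchings in order, replacing $\pi_u$ and $\pi_v$ by their average for each edge $uv$. The sum $\sum_v\Ent(\pi_v)$ starts at $0$, never decreases, and is at most $n\ln n$.

Fix the bipartition of $M_i$. The \emph{error} of $v$ is the probability that $\pi_v$ gives to the side not containing $v$. The total error starts at $0$. It is unchanged by an edge within a side, and a crossing edge raises it by at most $1$. So just before $M_i$, at most $n/25$ points have error above $1/4$. At least $4n/25$ edges of $M_i$ avoid these points, and each joins distributions at total variation distance at least $1/2$. By Fact~\ref{f:pinsker}, $M_i$ raises the sum of entropies by at least $n/25$.
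\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:certify})]
Note that $n\le k^{j-1}$, $p\le2k$ and $pn\ge N/2$. In Step~2(c), at most $an/q=n/100$ edges of $H_i$ cross $(Y,Z)$. By Lemma~\ref{lem:entropy}, $H_i$ never holds more than $25\ell$ matchings. So the recursive calls are on $25\ell q$-instances, with $25\ell q=O(\ell^4)\le2^\ell$, and their total mass is $O(\ell N)$.

\medskip\noindent\emph{Lengths.}
An edge is used only while its length is at most $h$, so its final length is at most $2h=2pK$. A path of weight $\omega$ multiplies this length by at least $1+\omega\ge2^\omega$. Hence the paths through any edge have total weight at most $\log_2(2K)\le2\ell$.

The initial lengths add up to at most $hN/2$. Since $\omega\lambda\ge1$ always holds, a path of weight $\omega$ adds at most $2\omega h$ to this sum. The paths have total weight $O(\ell pn)$ in Step~2 and at most $pn$ in Step~3. The final sum is therefore $O(\ell hN)$, and Step~4 cuts $O(\ell^2N)$ edges. This settles the first outcome, so assume that $C$ exists.

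\medskip\noindent\emph{Good groups.}
Fewer than $N/100$ tokens lie outside $C$, so at most $N/(10n)\le p/5$ groups are not good. Lengths only grow, so any two tokens in $C$ were within distance $h$ at all times. Thus $\Route(Y,Z,\omega)$ matches all tokens of $Y$ in $C$ or all tokens of $Z$ in $C$. If each of $Y,Z$ has at least $n/3$ tokens and lies in a good group, it matches at least $n/3-n/10>n/5$ pairs. Consequently $X_i$ is defined for every good group, and Step~3 joins any two good groups by at least $n/5$ paths. In particular, $\xi(V)\ge(p/2)(n/3)\ge N/12$.

\medskip\noindent\emph{Expansion.}
Fix $S\subseteq V$, identify it with the tokens it holds, and let $x=e(S,V\sm S)$. The paths crossing this cut have total weight at most $2\ell x$. For each good $i$, let $s_i=\min\{|X_i\cap S|,|X_i\sm S|\}$, and let $s=\sum_is_i$. Since $X_i$ is $\Gamma_{j-1}$-linked, at least $s_i/(q\Gamma_{j-1})$ edges of $H_i$ cross the cut. Each has its own path of weight $1$, so $s\le2\ell q\Gamma_{j-1}x$.

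Assign each good group to a side holding at least half of $X_i$. Say $p_1$ groups go to $S$ and $p_0$ to its complement. By symmetry assume $p_1\le p_0$, so that $p_0\ge p/4$. If $i,i'$ are assigned to different sides, then at least $n/5-s_i-s_{i'}$ of their paths from Step~3 cross the cut. These paths have weight $1/p$, so summing over the pairs gives
\[
2\ell x\ge\frac{p_0p_1n}{5p}-s\ge\frac{p_1n}{20}-s.
\]
Hence $\xi(S)\le p_1n+s\le40\ell x+21s\le\Gamma'x$ for $\Gamma'=82\ell q\Gamma_{j-1}$.

\medskip\noindent\emph{Running time.}
We implement $\Route$ in phases, as in Dinitz's algorithm. A phase runs Dijkstra's algorithm from the unmatched tokens of $Y$. A depth-first search of the shortest-path DAG then extracts a maximal family of edge-disjoint paths of minimum length between distinct unmatched tokens. All edges used get longer, so the minimum distance, an integer, increases. There are thus at most $h+1$ phases, each taking $O(KN\ell)$ time. Finally, $\Route$ is called $O(k\ell+k^2)$ times.
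\end{proof}

The next lemma supplies the flow. With $L\nu(T)$ omitted, its conclusion would hold for a set $B$ minimizing $e(B,V\sm B)-g(B)$. The extra term is what lets short augmenting paths suffice. The proof follows the trimming of \cite{CMPS25}.

\begin{lemma}\label{lem:trim}
Consider a $K$-instance with integer masses $\nu$ and $N=\nu(V)$. Let $g:V\to\mathbb Z$ be a function whose positive values add up to less than $2^L$, for an integer $L\ge1$. In time $N(KL\log N)^{O(1)}$ one can compute a partition $(A,B)$ with $e(A,B)\le g(B)$ and
\[
g(T)+e(T,B)\le e(T,A\sm T)+L\nu(T)\qquad\text{for all }T\subseteq A.
\]
\end{lemma}

\begin{proof}
We maintain $(A,B)$, initially $(V,\emptyset)$, and an integral unit-capacity flow $f$ in $G[A]$, initially zero. Write $f(T)$ for the net flow out of $T$. There are $L$ passes. In pass $i$, the excess of $v\in A$ is
\[
y(v)=g(v)+e(v,B)-f(v)-i\nu(v).
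\]
Let $E_i$ be the sum of the positive excesses after pass $i$, and let $E_0<2^L$ be the sum of the positive values of $g$.

A pass applies Fact~\ref{f:dinitz} with $h=\lceil4K\log(2N)\rceil$. Let $D_t$ be the set of vertices within $t$ residual edges of a vertex with positive excess, and let $\rho_t$ count the unsaturated edges leaving $D_t$. If $\rho_t>\nu(D_t)/4$, then $\nu(D_{t+1})>(1+\frac1{4K})\nu(D_t)$. So some $t\le h$ has $\rho_t\le\nu(D_t)/4$. The pass ends by moving $D=D_t$ to $B$ and restricting $f$ to what remains. Just before this move, $y\ge0$ on $D$ and $y\le0$ on $A\sm D$.

Summing $y\ge0$ over $D$ gives
\[
g(D)+e(D,B)\ge f(D)+\nu(D)\ge e(D,A\sm D)-2\rho_t+\nu(D)\ge e(D,A\sm D).
\]
So the move raises $e(A,B)$ by at most $g(D)$, and $e(A,B)\le g(B)$ is preserved.

Next, the positive values of $y+\nu$ add up to $E_{i-1}$ when the pass begins. An augmentation does not increase this sum, because it takes its unit from a positive value. As $y+\nu\ge\nu$ on $D$, we get $\nu(D)\le E_{i-1}$. During the move, a saturated edge from $D$ to $A\sm D$ leaves the excess of its head unchanged, and an unsaturated one raises it by at most $2$. Hence $E_i\le2\rho_t\le E_{i-1}/2$, and $E_L=0$ by integrality. Summing $y\le0$ over $T$ and using $f(T)\le e(T,A\sm T)$ finishes the proof.
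\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:multi})]
\emph{One split.}
Let $c=144\ell\Gamma'$. We claim that any $K$-instance with masses $\nu$ and $\nu(V)\le k^j$ can be split into $(A,B)$ so that, for some integer $b=O(\ell^2)$,
\begin{itemize}[noitemsep]
\item $e(A,B)\le b\min\{\nu(A),\nu(B)\}$ and $\nu(A)\ge\nu(V)/200$; and
\item either $\nu(B)\ge\nu(V)/200$ (a \emph{balanced} split), or $A$ is $2c$-linked (a \emph{linked} split).
\end{itemize}
Rounding the masses up at most doubles them. So it suffices to treat integer masses of total $N\le2k^j$, with $100$ in place of $200$. Apply Lemma~\ref{lem:certify}. Its first outcome is a balanced split.

In the second outcome, take $c$ copies of each edge, which gives a $cK$-instance. Apply Lemma~\ref{lem:trim} to it with $g=3\ell(\nu-24\xi)$ and $L=2\ell$; this is allowed since $3\ell N<2^{2\ell}$. We get
\[
0\le c\cdot e(A,B)\le3\ell\bigl(\nu(B)-24\xi(B)\bigr).
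\]
Thus $e(A,B)\le\nu(B)$ and $\xi(B)\le N/24$. It follows that $\nu(A)\ge\xi(A)\ge N/24$, which proves the first item. Now split $A$ in two and let $T$ be a side of smaller $\xi$-mass. Lemmas~\ref{lem:trim} and~\ref{lem:certify} give
\begin{align*}
\ell\nu(T)+c\cdot e(T,B)&\le c\cdot e(T,A\sm T)+72\ell\xi(T)\\
&\le c\cdot e(T,A\sm T)+\tfrac c2\bigl(e(T,A\sm T)+e(T,B)\bigr).
\end{align*}
So $\nu(T)+e(T,B)\le2c\cdot e(T,A\sm T)$, and the split is linked.

\medskip\noindent\emph{Repeated splitting.}
Starting from $P=V$, we split $G[P]$ using the masses
\[
\nu_P(v)=\mu(v)+\frac{e(v,V\sm P)}{b\ell}.
\]
After a balanced split we continue on both sides. After a linked split we output $A$ and continue on $B$, if it is nonempty. An output set is $2c$-linked in $(G[P],\nu_P)$, so it is $\Gamma_j$-linked in $(G,\mu)$ for $\Gamma_j=2cb\ell=O(\ell^8)\Gamma_{j-1}$.

Write $\|P\|=\nu_P(P)$. Each side $P'$ of the split of $P$ satisfies
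\[
\|P'\|=\nu_P(P')+\frac{e(A,B)}{b\ell}\le\Bigl(1+\frac1\ell\Bigr)\nu_P(P').
\]
If we continue on $P'$, then $\nu_P(P')\le\frac{199}{200}\|P\|$, so $\|P'\|\le\frac{399}{400}\|P\|$ for $\ell\ge400$. Hence all norms are at most $k^j$, and there are $O(\ell)$ generations of splits. The sum of the norms grows by a factor of at most $1+1/\ell$ per generation. So each generation below $P$ has total norm $O(\|P\|)$, and $O(b\ell\|P\|)$ edges are cut inside $P$ altogether.

Let $(A,B)$ be the first split, and let $s=\min\{\mu(A),\mu(B)\}$. This split cuts at most $bs$ edges. Each side on which we continue has mass at most $200s$, hence norm $O(s)$. The final partition $\cP$ refines $(A,B)$, so $s\le\rest_\mu(\cP)$. Therefore
\[
e(\cP)=O(b\ell s)=O(\ell^3)\cdot\rest_\mu(\cP).
\]
The constant here depends on neither $j$ nor $q$, so it fixes $a$ once and for all.

The instances we split have total mass $O(\ell\mu(V))$. The work outside recursive calls is thus $\mu(V)(kKc\ell)^{O(1)}$, where $c=\ell^{O(j)}$. The recursive calls are on $O(\ell^4)$-instances of total mass $O(\ell^2\mu(V))$. Summing over the $j$ levels of recursion gives the time bound $\mu(V)(kK)^{O(1)}\ell^{O(j)}$.
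\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:completing}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
We first obtain a partition satisfying \eqref{eq:goal}, with $\alpha=(\log m)^{O(r^4)}$, in time $m(mU)^{O(1/r)}$. If $r^4\le\log(mU)$, then $r^2\log\log(mU)=O(\log(mU))$. So $(\log m)^{O(r)}\log U\le(mU)^{O(1/r)}$, and Theorem~\ref{thm:strong} is fast enough.

If $r^4>\log(mU)$, the task is trivial, because we may take $\alpha\ge2^{3r^4}\ge2(mU)^2\ge mU\cdot\bd(V)$. When $\psi\le1/\bd(V)$ or only one vertex has positive demand, the partition $\{V\}$ works, since every cut has weight at least $1$. Otherwise the partition into singletons works, since its weight is at most $mU\le\alpha\psi$ and $\rest_\bd\ge1$.

Now let $A$ be the part of largest demand. If $\bd(A)\ge\bd(V)/2$, put $B=V\sm A$. Then $w(A,B)\le w(\cP)\le\alpha\psi\bd(B)$, which is the Prune outcome. Otherwise, Fact~\ref{f:group} groups the parts into two sides of demand at least $\bd(V)/3$ each. The weight between them is at most $\alpha\psi\bd(V)$, which is the Cut outcome with factor $3\alpha$.
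\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:main})]
Set $\psi=\epsilon/(2\alpha)$, and compute the partition above in every connected component that has an edge and positive demand. Keep the other components whole. By \eqref{eq:goal}, every part has sparsity at least $\psi$ and $2w(\cP)\le2\alpha\psi\bd(V)=\epsilon\bd(V)$.
\end{proof}

\end{document}
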